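\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Violation of the Zeroth Law of Thermodynamics in Large Systems\\ with Short-Range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zeroth law can fail in the thermodynamic limit for nearest-neighbor systems, although their bulk entropy is concave. Two identical systems, prepared with the same energy inside the coexistence interval of a first-order transition, exchange an extensive amount of heat when they are weakly coupled. Yet each is in equilibrium with the same macroscopic thermometer. More generally, of any fixed number of such systems, all but at most one end in a pure phase. The result holds in every dimension $d\ge2$, provided that a fine mixture of the two phases is costly. We verify this condition for Potts models. In particular, the planar Potts model obeys the zeroth law at all positive temperatures if and only if $q\le4$.
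\end{abstract}

\maketitle

The zeroth law is what allows one to speak of the temperature of a body. It asserts that thermal equilibrium is transitive: two bodies that can each touch a third without any flow of heat can also touch one another without any flow of heat. In particular, nothing macroscopic should happen when a body in equilibrium is weakly coupled to an exact copy of itself. This test does not depend on how temperature is defined.

Ram\'irez-Hern\'andez, Larralde and Leyvraz showed that isolated systems with negative specific heat fail the test \cite{rll}. Two copies of a mean-field rotor model move to different energies when coupled, and their total entropy grows. The underlying instability goes back to \cite{thirring} and was studied further in \cite{later}. It has been objected that such systems are not proper equilibrium systems to begin with \cite{comment}. Other known violations rely on a nonergodic coupling \cite{gaveau} or on the finite size of the bodies \cite{finite}. Large systems with short-range forces appear to be safe, since their entropy per particle is concave. We prove here that they are not.

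The place to look is a first-order transition. There the bulk entropy is linear in the energy, so the way two bodies share their energy is decided by surface terms. That these terms favor the removal of interfaces is an old idea. It underlies Ostwald ripening, it explains why the two boxes of a Gibbs-ensemble simulation end up in different phases \cite{gibbs}, and it is seen in the convex dip of finite-size entropies \cite{dip}. A proof valid at all energies, however, must compare the costs of macroscopic droplets with sharp constants. The usual tool is the Wulff construction \cite{wulff}, which requires detailed control of the model. We avoid it by showing that reflection symmetry forces the cost to be concave in the energy. This is a microscopic counterpart of the concavity of isoperimetric profiles \cite{bavard}, and it needs neither ferromagnetism nor a small parameter.

Consider spins with finitely many values on a periodic lattice of even side $L$, with $N=L^d$ sites, $d\ge2$, and
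\begin{equation}
H=\sum_x\sum_{k=1}^d U_k(\sigma_x,\sigma_{x+e_k}),
\label{ham}
\end{equation}
where each $U_k$ is an arbitrary real symmetric function. The $q$-state Potts model has $U_k=-\delta_{\sigma\sigma'}$. Fix $\beta>0$, let $P$ be the canonical measure, and let $\psi(\beta)=\lim N^{-1}\ln Z_L(\beta)$. The energy densities of the coexisting phases are $\eps_-=-\psi'(\beta+0)$ and $\eps_+=-\psi'(\beta-0)$. The latent heat is $\Delta=\eps_+-\eps_-$.

To state our hypothesis, tile the lattice with blocks of side $m$ that share their faces. An event $A$ in one block is \emph{disseminated} by imposing its mirror image in every block, through repeated reflection in the faces. Put
\begin{equation}
z(A)=\limsup_{L\to\infty}P(A\text{ disseminated})^{1/(\text{number of blocks})},
\label{z}
\end{equation}
with $L$ a multiple of $2m$. We assume that $\Delta>0$ and that, for every closed interval $K\subset(\eps_-,\eps_+)$,
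\begin{equation}
z(\text{block energy density}\in K)\to0
\label{hyp}
\end{equation}
as $m\to\infty$ through powers of two. In words, forcing all blocks to have an intermediate energy must cost a free energy per block that diverges with $m$, however slowly. We show below that (\ref{hyp}) holds for the planar Potts model with any $q>4$, and for large $q$ in any $d\ge2$.

Now take a fixed number $n$ of systems of the form (\ref{ham}), possibly with different interactions, whose sides satisfy $L_i/L\to\lambda_i\in(0,\infty)$. At a common $\beta$, let each of them either obey (\ref{hyp}) or have no latent heat. We couple them through an arbitrary $H_{int}$ and isolate the whole, so that all configurations with
\begin{equation}
\Big|\sum_iH_i+H_{int}-E\Big|\le W
\label{shell}
\end{equation}
are equally likely. Let $E/L^d$ tend to a limit strictly between $\sum_i\lambda_i^d\eps_-^i$ and $\sum_i\lambda_i^d\eps_+^i$. We require $W_0+\max|H_{int}|\le W=o(L^{d-1})$, where $W_0$ is a constant, independent of $L$, that is fixed below. Our main result is the following.

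\emph{For every $\delta>0$ there is $c>0$ such that, for all large $L$ and with probability at least $1-e^{-cL^{d-1}}$, every system has an energy density within $\delta$ of its interval $[\eps_-^i,\eps_+^i]$, and all but at most one are within $\delta$ of an endpoint.}

For identical copies this determines the final state. Let all of them start at $\eps\in(\eps_-,\eps_+)$, and write $n(\eps-\eps_-)/\Delta=k+\xi$ with $k$ an integer and $0\le\xi<1$. Then $k$ copies end at $\eps_+$, one at $\eps_-+\xi\Delta$, and the rest at $\eps_-$. For two copies, the heat that passes from one to the other is
\begin{equation}
Q=N\min(\eps-\eps_-,\,\eps_+-\eps)+o(N).
\label{heat}
\end{equation}
The initial partition of the energy occupies a fraction at most $e^{-cL^{d-1}}$ of the shell (\ref{shell}). The total entropy therefore rises by at least $cL^{d-1}$.

The proof has four steps, of which the first three concern a single system obeying (\ref{hyp}). The constants $c$ and $C$ may change from line to line. The energy density of a cube refers to its internal bonds, and is additive up to boundary terms.

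The first step is to show that the energy of a cube can be tuned at a surface cost. Take a cube $\Lambda$ of side $\ell$ with arbitrary fixed spins outside, and let $H_\Lambda$ be the energy of the bonds that touch it. The standard bound $|\ln Z_\Lambda(\beta')-\ell^d\psi(\beta')|\le C_0\ell^{d-1}$ holds uniformly for $\beta'$ near $\beta$. By the exponential Chebyshev inequality, for large $\ell$,
\begin{equation}
P\big(H_\Lambda/\ell^d\notin[\eps_--\delta,\eps_++\delta]\,\big|\,\text{outside}\big)\le e^{-c\ell^d}.
\label{volume}
\end{equation}
Convexity of $\psi$ also gives $\langle e^{\tau(H_\Lambda-\ell^d\eps_+)}\rangle\ge e^{-2C_0\ell^{d-1}}$ for small $\tau>0$. Take $\tau=3C_0/(\delta\ell)$. Densities below $\eps_+-\delta$ contribute at most $e^{-3C_0\ell^{d-1}}$ to this average, and by (\ref{volume}) those above $\eps_++\delta$ contribute even less. Hence, for large $\ell$, the density is within $\delta$ of $\eps_+$ with probability at least $\frac12e^{-5C_0\ell^{d-1}}$. The same holds for $\eps_-$.

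From this we deduce that for every closed interval $K\subset(\eps_-,\eps_+)$ there are $C$ and $W_0$ such that
\begin{equation}
P\big(|H_\Lambda-\eps\ell^d|\le W_0\,\big|\,\text{outside}\big)\ge e^{-C\ell^{d-1}}
\label{tune}
\end{equation}
for all $\ell$ and all $\eps\in K$. We may assume that $K$ contains the middle half of $(\eps_-,\eps_+)$, and we use induction on $\ell$. Place $M^d$ cells of side $\lfloor\ell/M\rfloor$ in $\Lambda$, with $M\ge4$ large and fixed, and merge $2^d$ of them into a cube $\Lambda'$. Assign $\eps_+$ or $\eps_-$ to each of the other cells, so that the energy left for $\Lambda'$ has a density within $\Delta/8$ of the midpoint of the interval. If these cells meet their targets to within a small enough $\delta$, the density needed in $\Lambda'$ still lies in $K$. They do so with probability at least $e^{-C_1\ell^{d-1}}$. As $\Lambda'$ has side at most $\ell/2$, the induction closes with $C=2C_1$. For bounded $\ell$, (\ref{tune}) is trivial once $W_0$ is large.

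The second step is to show that a uniform mixture costs more than any multiple of the surface. Divide the lattice into $M^d$ cubes, equal up to rounding. For $\eps\in(\eps_-,\eps_+)$, let $A_M$ be the event that all of them have energy density within $\delta$ of $\eps$. We claim that for small $\delta$
\begin{equation}
\limsup_{L\to\infty}L^{1-d}\ln P(A_M)\le C-cM,
\label{uniform}
\end{equation}
with $c$ and $C$ independent of $M$. The argument is a Peierls coarse graining of the type used in \cite{wulff,dp}.

Given the spins on two opposite planes of sites, the two halves of the lattice are independent and are mirror images in law. Thus $P$ is reflection positive, and the chessboard estimate applies \cite{chess}. It says that the probability of events in distinct blocks is at most the product of their values of $z$, evaluated at the given $L$. It implies that $z$ is subadditive under unions, and it also holds for rectangular blocks.

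Call a block atypical if its density is farther than $\delta$ from both $\eps_-$ and $\eps_+$. By (\ref{hyp}), (\ref{volume}) and subadditivity, this event has $z=\eta_m\to0$. Attach to each block $t$ the cube of side $2m$ that has $t$ as its lowest corner. Call $t$ good if all $2^d$ blocks of this cube are within $\delta$ of the same value $\eps_\pm$, and bad otherwise. Adjacent good blocks have the same sign. If $\delta<2^{-d-2}\Delta$ and $t$ is bad, then either one of the $2^d$ blocks or the doubled cube itself is atypical. Hence $z(\text{bad})\le2^d\eta_m+\eta_{2m}$. The doubled cubes form $2^d$ tilings, and applying the chessboard estimate to the tiling that contains most of a set $B$ gives
\begin{equation}
P(\text{all }t\in B\text{ are bad})\le\eta^{|B|}
\label{peierls}
\end{equation}
for large $L$, where $\eta$ can be made as small as we wish by the choice of $m$.

We may take $L$ to be a multiple of $4mM$. Indeed, a bounded change of $L$ alters the densities by $o(1)$ and the probabilities by a factor at most $e^{CL^{d-1}}$, with $C$ independent of $M$. Each of the $M^d$ cubes is then an array $R$ of $r^d$ blocks, with $r=L/(mM)$. Fix $\delta$ and $\alpha>0$ so small that a density within $2\delta$ of $\eps$ is impossible when a fraction $1-\alpha$ of the blocks are good and of one sign.

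Split the bad blocks of $R$ into clusters $\Gamma$, counting diagonal neighbors as connected. Let $V(\Gamma)$ be the complement in $R$ of the largest component of $R\setminus\Gamma$. If the bad blocks separate two good ones, then a single cluster already does so \cite{dp}. Hence the blocks outside all the $V(\Gamma)$ belong to one good component, and on $A_M$ we have $\sum_\Gamma|V(\Gamma)|\ge\alpha r^d$ in every $R$. The isoperimetric inequality in a cube gives $|V(\Gamma)|\le b|\Gamma|^{d/(d-1)}$, with $b=b(d)\ge1$. Since $|V(\Gamma)|\le r^d$, we also have $|V(\Gamma)|\le br|\Gamma|$.

Let $X$ be the sum of $|V(\Gamma)|/r$ over the clusters of all $M^d$ cubes. Expanding $e^X=\prod_\Gamma[1+(e^{|V(\Gamma)|/r}-1)]$ and using (\ref{peierls}), we find
\begin{equation}
\ln\langle e^X\rangle\le M^dr^{d-1}\sum_{j\ge1}b\,j^2(g\eta e^b)^j,
\end{equation}
where $g^j$ bounds the number of connected sets of size $j$ through a given block. Fix $m$ so that the last sum is at most $\alpha/2$. On $A_M$ we have $X\ge\alpha M^dr^{d-1}$. Therefore $P(A_M)\le\exp[-\frac\alpha2M(L/m)^{d-1}]$, which proves (\ref{uniform}).

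We come to the third and central step. Describe a configuration by its energy profile $u$, the local energy per site viewed as a function on the unit torus, and let $\bar u$ be its mean. Profiles are uniformly bounded, so they lie in a compact metrizable space for the weak topology. Every sequence of sizes therefore has a subsequence along which a large deviation principle holds \cite{dz}. That is, there is a lower semicontinuous cost $F[u]\ge0$ such that $L^{1-d}\ln P$ is asymptotically at least $-\inf F$ on open sets and at most $-\min F$ on closed sets. Along such a subsequence define
\begin{equation}
I(\eps)=\min\{F[u]:\bar u=\eps\},
\end{equation}
and call the minimizers optimal. The function $I$ is lower semicontinuous, and by (\ref{tune}) it is finite on $(\eps_-,\eps_+)$. By (\ref{volume}), a profile of finite cost satisfies $\eps_-\le u\le\eps_+$.

By (\ref{uniform}), every constant profile in $(\eps_-,\eps_+)$ has infinite cost. Bounded periodic profiles approach their means weakly as their periods shrink. Lower semicontinuity thus yields the following fact, which we call (P): \emph{if the periods of a sequence of profiles tend to zero, and their means stay in a closed subinterval of $(\eps_-,\eps_+)$, then their costs diverge.}

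Cut the torus along two opposite planes normal to an axis. Let $u^+$ and $u^-$ be the mirror-symmetric profiles that agree with $u$ on the first and on the second half, respectively. Then
\begin{equation}
\bar u^++\bar u^-=2\bar u,\qquad F[u^+]+F[u^-]\le2F[u].
\label{reflect}
\end{equation}
To prove the inequality, take the nearest planes of sites, with reflection $\theta$. Let $A^\pm$ be the event that the profile is weakly close to $u$ on the corresponding half. Reflection positivity gives
\[
P(A^+\cap A^-)^2\le P(A^+\cap\theta A^+)\,P(A^-\cap\theta A^-).
\]
The event on the left contains a neighborhood of $u$, while those on the right lie in small neighborhoods of $u^+$ and $u^-$. Letting $L\to\infty$ and then shrinking the neighborhoods gives (\ref{reflect}).

Note that the restriction of $u$ to any dyadic cube can be disseminated by finitely many such reflections, in planes of the corresponding grid. One treats the axes in turn, and each reflection doubles the length of a run of mirror images.

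We now show that $I$ is concave on $(\eps_-,\eps_+)$. Fix $\eps$ in this interval, and suppose that every optimal profile has equal means on the two halves of every cut. By (\ref{reflect}), reflections then turn optimal profiles into optimal profiles. Disseminating smaller and smaller cubes contradicts (P). Hence some optimal $u$ and some cut have $\bar u^\pm=\eps\pm t_0$ with $t_0>0$. Sliding the cut halfway around the torus changes $t_0$ continuously into $-t_0$. By (\ref{reflect}),
\begin{equation}
I(\eps+t)+I(\eps-t)\le2I(\eps),\qquad0\le t\le t_0.
\label{concave}
\end{equation}
If $I$ fell below one of its chords, the leftmost minimum of the difference would violate (\ref{concave}). So $I$ is concave.

The function $I$ may have flat parts, but it cannot be affine next to an endpoint. Suppose that it equals an affine function $J$ on $(\eps_-,\eps_-+a]$, with $0<a<\Delta$. Retuning a cube of relative side $\kappa$ by means of (\ref{tune}) gives $I(\eps_-+\kappa^d\Delta/2)\le I(\eps_-)+C\kappa^{d-1}$. Hence $I\ge J$ holds at $\eps_-$ as well.

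Take an optimal $u$ with mean $\eps_-+\gamma$, where $0<\gamma<a$. Let $\eps_-+\mu_k$ be its largest mean over a dyadic cube of side $2^{-k}$. Since $u\ge\eps_-$, we have $\mu_0=\gamma$ and $\mu_k\le\mu_{k+1}\le2^d\mu_k$. If $\mu_k\le a$, every profile $v$ obtained from $u$ by reflections in this grid has $\bar v\in[\eps_-,\eps_-+a]$, so $F[v]\ge J(\bar v)$. Starting from $F[u]=J(\bar u)$, Eq.~(\ref{reflect}) then forces $F[v]=J(\bar v)$ at each reflection. In particular, disseminating the cube of largest mean gives a profile of period $2^{1-k}$, mean $\eps_-+\mu_k$ and cost $J(\eps_-+\mu_k)$, which is bounded.

If for some $\gamma$ we have $\mu_k\le a$ for all $k$, this contradicts (P). Otherwise take the last $k$ with $\mu_k\le a$. Then $\mu_k>2^{-d}a$, and $k\to\infty$ as $\gamma\to0$, which again contradicts (P). The endpoint $\eps_+$ is treated in the same way.

In the fourth step we couple the systems. Suppose that the main result fails for some $\delta$. Then along some sequence of sizes the exceptional event has probability $e^{-o(L^{d-1})}$. Pass to a subsequence on which all the functions $I_i$ exist. For a system without latent heat, $I_i$ vanishes at its single energy and is infinite elsewhere. Consider
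\begin{equation}
I_*=\min\Big\{\sum_i\lambda_i^{d-1}I_i(\eps_i):\ \sum_i\lambda_i^d\eps_i=\lim\frac{E}{L^d}\Big\},
\label{min}
\end{equation}
which is finite.

At a minimum, at most one $\eps_i$ lies in the interior of its interval. If two did, we could transfer energy between them, in either direction, until one reached an endpoint. Along this segment the sum of the two costs is concave and has an interior minimum, so it is constant. Both $I_i$ would then be affine along the segment, and one of them would be affine next to an endpoint. We have just excluded this.

It remains to relate (\ref{min}) to the thin shell (\ref{shell}). Let $P$ now denote the product of the canonical measures. Its weight is constant on the shell up to a factor $e^{4\beta W}$. The microcanonical probability of an event $A$ is therefore at most
\begin{equation}
e^{4\beta W}\,\frac{P\big(A,\ |\sum_iH_i-E|\le2W\big)}{P\big(|\sum_iH_i-E|\le W_0\big)}.
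\label{ratio}
\end{equation}
The closure of the exceptional set of energies contains no minimizer of (\ref{min}). For this event the numerator is thus at most $e^{-(I_*+c)L^{d-1}}$, with $c>0$.

For the denominator, take optimal profiles $u_i$ at a minimizer. In each system with latent heat, choose a cube of relative side $\kappa$ on which $u_i$ has mean $\bar u_i$; such a cube exists by continuity. With probability at least $e^{-(I_*+o(1))L^{d-1}}$, the energy outside these cubes is that of the $u_i$, up to an arbitrarily small multiple of $L^d$. The missing energy is then supplied by giving the cubes densities close to $\eps_-^i+\vartheta\Delta_i$, where $\vartheta\in(0,1)$ is determined by $\lim E/L^d$. Apply (\ref{tune}) to the cubes in turn, letting the last one absorb the remaining error. This fixes $W_0$, independently of $\kappa$, and bounds the denominator below by $\exp[-(I_*+C\kappa^{d-1}+o(1))L^{d-1}]$. For small $\kappa$ the ratio (\ref{ratio}) is at most $e^{-c'L^{d-1}}$ with $c'>0$. This contradiction proves the main result.

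Let us now verify (\ref{hyp}). Let $T$ be the transfer matrix across one layer of blocks, restricted by a disseminated event. We have ${\rm Tr}\,(TT^{\top})^k\le({\rm Tr}\,TT^{\top})^k$. Using this along each axis reduces the lattice to side $2m$ and gives
\begin{equation}
z(\text{density}\in K)^{2^d}\le e^{-N\psi}Z_L\,P(H/N\in K')\Big|_{L=2m},
\label{criterion}
\end{equation}
where $K'$ is $K$ slightly enlarged. Suppose that the transition has the usual two-peak finite-size scaling, that is, for every real $x$,
\[
e^{-N\psi(\beta)}Z_L(\beta+x/N)\to w_-e^{-x\eps_-}+w_+e^{-x\eps_+}.
\]
Convergence of Laplace transforms then shows that the right side of (\ref{criterion}) tends to zero, so (\ref{hyp}) holds. This scaling form, with $w_-=q$ and $w_+=1$, is a theorem for the Potts model with large $q$ in every $d\ge2$ \cite{bkm}.

In the plane we can treat all $q>4$ by means of the random-cluster representation \cite{grimmett}. At $\beta=\ln(1+\sqrt q)$, declare each bond joining equal spins open with probability $p=1-e^{-\beta}$. The joint measure of spins and bonds is reflection positive for the same reason as $P$. The free and wired bond measures $\phi^0$ and $\phi^1$ on $\mathbb Z^2$ are ergodic, with densities of open bonds $\rho_0=-p\eps_+/2$ and $\rho_1=-p\eps_-/2$. Free measures on finite subgraphs lie stochastically below $\phi^0$, and wired ones lie above $\phi^1$ \cite{grimmett}. For $q>4$ one has $\rho_0<\rho_1$, and under $\phi^0$ the radius of a cluster has an exponential tail \cite{dc}.

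Given the spins, the bonds are independent. So the event that the fraction $\rho$ of open bonds inside a block differs by more than $\delta$ from $-p/2$ times its energy density has $z\le2e^{-cm^2}$. It is therefore enough to show that $z\to0$ for the event $\rho\in[\rho_0+2\delta,\rho_1-2\delta]$. Split the block into a central square and a frame of width $3s$, where $s/m$ is a fixed small power of $1/2$. On our event the central square has an open fraction in $[\rho_0+\delta,\rho_1-\delta]$. There are two cases.

In the first case, the frame contains an open or a dual-open circuit around the central square. Condition on the outermost circuit of the given type and on everything outside it. Inside a dual circuit the measure is free, so an open fraction of at least $\rho_0+\delta$ has probability $o(1)$ by ergodicity of $\phi^0$. Inside an open circuit it is wired, so a fraction of at most $\rho_1-\delta$ has probability $o(1)$. These bounds are uniform in the exterior of the block. They therefore multiply over blocks, and $z\to0$.

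In the second case there is no such circuit, so an interface between open and dual-open bonds crosses the frame. Follow it outwards until it first comes within $s/2$ of a side of the block. By then it has crossed the $s\times m$ strip lying between distances $s$ and $2s$ from that side. Its two banks are an open path and a dual-open path that both cross the strip in the short direction, which we take to be horizontal. Fix their endpoints, in at most $(m+1)^4$ ways, and disseminate the strip. The mirror images of the paths join, so every row of height $m$ contains an open and a dual-open path winding around the lattice.

Cut the lattice open along a vertical seam, which changes probabilities by a factor at most $e^{CL}$, and group the rows in threes. In each group, condition on the highest dual crossing of the top row, on the lowest dual crossing of the bottom row, and on everything beyond them. Between them the measure is free, so the open crossing of the middle row has probability at most $C(m+1)e^{-cL}$. There are $\lfloor L/3m\rfloor$ groups and $L^2/(sm)$ strips, so the strip event has $z\le e^{-cs/3}$. By the chessboard estimate and subadditivity, the second case has $z\le4(m+1)^4e^{-cs/3}\to0$. This proves (\ref{hyp}) for all $q>4$.

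Some hypothesis of this kind is needed. Without latent heat, the bulk entropy is strictly concave at the energy concerned, and two copies exchange no macroscopic heat \cite{ruelle}. This is the case at every positive temperature for the planar Potts model with $q\le4$ \cite{grimmett,dst}. Nor is latent heat alone enough. Take $d=3$ and $U_3=0$, so that each copy is a stack of $L$ independent Potts planes, and let $H_{int}=0$. The $2L$ planes are exchangeable on the shell, so the two copies differ in energy only by $O(L^{5/2})=o(N)$.

In fact, (\ref{hyp}) is necessary as well as sufficient for the main result whenever $\ln Z_L=N\psi+o(L^{d-1})$. If (\ref{hyp}) fails, then (\ref{criterion}) gives $I(\eps)=0$ for some $\eps\in(\eps_-,\eps_+)$ along a subsequence. The construction used for the denominator of (\ref{ratio}) then shows that two copies both stay near $\eps$ with probability at least $e^{-o(L^{d-1})}$.

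Finally, we can exhibit the failure of transitivity itself. Let $A$ and $A'$ be identical systems obeying (\ref{hyp}), both at $\eps\in(\eps_-,\eps_+)$. Let $B$ be a thermometer at the same $\beta$ with no latent heat, for instance a set of independent two-level spins. By the main result, $B$ keeps its energy density when coupled to $A$, and by energy conservation so does $A$. The same is true of $A'$. Yet $A$ and $A'$ exchange the heat (\ref{heat}). In \cite{rll} the thermometer had to have a small heat capacity. Here it may be any fixed multiple of the size of $A$.

In conclusion, a macroscopic violation of the zeroth law requires neither long-range forces nor a negative bulk specific heat. The concavity of $I$ means that the entropy has a convex correction of surface order. This correction vanishes per particle and leaves the limiting temperature unchanged, but it decides where an extensive amount of energy goes. Our statements concern the microcanonical equilibrium of periodic systems, and we make no claim about the effect of walls or the time needed to relax. In this setting, two systems that obey (\ref{hyp}) and both contain a mixture of phases are never in equilibrium with each other, even when they are identical.

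\end{document}
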